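# Long-range charge order of dilute spin-orbit coupled spin-1 bosons in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit coupling (SOC) is known to drive strongly interacting spin-1 bosons on a chain into a charge density wave whose correlations decay as a power law. We prove that the same Hamiltonian, with on-site interactions only, supports true long-range charge order. For every filling between 0 and 1/2 there is an open set of parameters in which the ground state places nearly all atoms on one sublattice. The order appears when the quadratic Zeeman field and the helical field together cancel the nearest-neighbor hopping of the lowest dressed state. The theorem concerns the full Hamiltonian at small, nonzero hopping in the thermodynamic limit. Its proof needs neither a spectral gap nor conservation of the sublattice populations.

## I. Introduction

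Raman lasers couple the hyperfine state of an atom to its motion. In an optical lattice, the resulting SOC acts as a helical magnetic field, or equivalently as a flux through a synthetic ladder [1,2]. In one dimension it strongly affects both the spin and the charge sector of an interacting Bose gas [3,4].

Saha, König, Lee and Pixley [5] studied dilute spin-1 bosons in this setting with field theory and the density matrix renormalization group (DMRG). At filling $\rho_0=1/5$ they found that SOC lowers the charge Luttinger parameter $K_c$ below one. This produces a charge density wave (CDW) with correlations $\cos(2\pi\rho_0x)/x^{2K_c}$. The order is algebraic. The exponent they quote at zero quadratic Zeeman field corresponds to $K_c\approx0.64$, for which even the structure factor stays finite.

Stronger order has been found in related models. Gauge fields can stabilize crystals at commensurate fillings [6,7], and frustrated hopping can produce supersolids without intersite interactions [8]. Closest to our work, Bilitewski and Cooper [9] expanded in strong Raman coupling and noticed that the first-order hopping vanishes at flux $\pi$. Using DMRG, they found a supersolid in the second-order Hamiltonian.

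Order in a truncated Hamiltonian does not by itself imply order in the microscopic one, because higher orders create domain walls at nonzero density. Convergent expansions around classical crystals [10] do not apply, since the dilute gas is gapless. Yin and Lucas [11] recently proved symmetry breaking without a gap, but they start from classical models obeying a Peierls condition, such as the two-dimensional Ising model. That condition fails for the pointlike walls of a chain.

Here we prove long-range CDW order for the microscopic Hamiltonian of Ref. [5] at every filling $0<\rho_0<1/2$, including $1/5$ and irrational values. To our knowledge, this is the first proof of such order in this model. The main step is a method for locating a delocalized domain wall at an energy cost that stays small however long the chain is.

Section II defines the model, and Sec. III derives the effective theory. Section IV states the theorem and its consequences, which are discussed in Sec. V. The proofs are in Appendix A (effective Hamiltonian), Appendix B (pinned walls) and Appendix C (long-range order).

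## II. Model and Methods

We consider $N$ spin-1 bosons on an open chain of $L$ sites. In the frame rotating with a helical field of strength $h>0$ and pitch $\Theta$, the Hamiltonian is

$$
H=-t\sum_j\left(b_j^\dagger U b_{j+1}+\text{h.c.}\right)+H_0,\qquad U=e^{i\Theta S_z},\tag{1}
$$

$$
H_0=\sum_j\left[\frac{g_0}{2}:\!\hat n_j^2\!:+\frac{g_2}{2}:\!\hat{\mathbf S}_j^2\!:+\,b_j^\dagger\left(hS_x+qS_z^2-\epsilon_a\right)b_j\right].
$$

Here $b_j$ is a three-component annihilation operator, $q$ is the quadratic Zeeman field, and $\epsilon_a$ is the lowest eigenvalue of $hS_x+qS_z^2$. As in the DMRG study of Ref. [5], a site holds at most two atoms.

Two atoms on a site interact with energy $g_0+g_2$ or $g_0-2g_2$, depending on their total spin. We define

$$g=\min\{g_0+g_2,\;g_0-2g_2\}$$

and assume $g>0$. The hard-core limit $g=\infty$ is allowed.

Label the atoms in order, $x_1\le\dots\le x_N$, and let $d_m=x_{m+1}-x_m$. The order parameter is

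$$
M=\frac1N\sum_j(-1)^j\hat n_j=\frac1N\sum_m s_m,\qquad s_m=(-1)^{x_m}.\tag{2}
$$

An odd gap $d_m$ is a *domain wall*. For $\Theta=0$ and $g=\infty$ the spin decouples from the motion. The density correlations are then those of free fermions, and $\langle M^2\rangle\to0$ for all $h$ and $q$.

Our tools are a local Schrieffer–Wolff rotation [12], whose remainder we keep, and the IMS localization formula [13].

## III. Effective theory

### A. Cancellation of the hopping

Take $\pi/2<\Theta<\pi$ and set

$$
r=-\cos\Theta,\qquad q_*=-h\,\frac{1-r}{\sqrt r}.\tag{3}
$$

Let $|\pm\rangle=(|1\rangle\pm|{-1}\rangle)/\sqrt2$ in the $S_z$ basis. At $q=q_*$ the on-site eigenstates are

$$
|a\rangle=\frac{\sqrt r|0\rangle-|+\rangle}{\sqrt{1+r}},\qquad
|e\rangle=\frac{|0\rangle+\sqrt r|+\rangle}{\sqrt{1+r}},\qquad |o\rangle=|-\rangle .
$$

The lowest is $|a\rangle$, with $\epsilon_a=-h/\sqrt r$. The excitation energies are $\Delta_e=h(1+r)/\sqrt r$ and $\Delta_o=h\sqrt r$. Since $U|0\rangle=|0\rangle$ and $U|+\rangle=\cos\Theta|+\rangle+i\sin\Theta|-\rangle$,

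$$
U^{\pm1}|a\rangle=\sqrt r\,|e\rangle\mp i\sqrt{1-r}\,|o\rangle.\tag{4}
$$

An atom in $|a\rangle$ therefore cannot hop by one site without being excited.

### B. Strong coupling limit

Suppose $t\ll h\ll g$. A virtual hop to an empty neighbor and back lowers the energy by $J$. Continuing in the same direction gives a two-site hop with amplitude $-t'$. From Eq. (4),

$$
J=t^2\left(\frac r{\Delta_e}+\frac{1-r}{\Delta_o}\right)=\frac{t^2}{h\sqrt r(1+r)},\qquad
t'=t^2\left(\frac r{\Delta_e}-\frac{1-r}{\Delta_o}\right)=J\cos2\Theta.\tag{5}
$$

Two adjacent atoms each lose one virtual hop. Up to the constant $-2JN$ and boundary terms, hard-core bosons $a_j$ in the state $|a\rangle$ are thus governed by

$$
H_{\rm eff}=-t'\sum_j\left[a_j^\dagger(1-n_{j+1})a_{j+2}+\text{h.c.}\right]+2J\sum_jn_jn_{j+1}.\tag{6}
$$

Hamiltonians of this form were derived in Ref. [9]. The quadratic Zeeman field makes the ratio of repulsion to hopping tunable:

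$$
v=\frac{2J}{|t'|}=\frac{2}{|\cos2\Theta|}.\tag{7}
$$

This ratio equals 2 at $\Theta=\pi$ and diverges at $\Theta=3\pi/4$.

### C. Domain walls

At large $v$ an even gap can shrink to 2, while an odd gap can shrink only to 3. Each wall then takes up one extra site, which costs energy because the gas exerts a pressure. For a filling $0<\rho<1/2$, define

$$
k=2\pi\rho,\qquad P=\frac{\sin k-k\cos k}{\pi},\qquad v_*=6-4\cos k-3P.\tag{8}
$$

The pressure of a hard-core gas on one sublattice is $P|t'|$. As $\rho$ grows, $P$ increases from 0 to 1, and $v_*$ increases from 2 to 7.

**Proposition.** *Let $v>v_*$, and let $W$ count the odd gaps. There is a $\sigma>0$ such that, on every sufficiently long even ring and for every $N\le L/2$,*

$$
H_{\rm eff}/|t'|\ \ge\ -PL-2N\cos k+\sigma W-4/L.\tag{9}
$$

Take $N=\rho L$ with $L$ a large multiple of four. The hard-core gas on either sublattice has energy

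$$-2|t'|\frac{\sin k}{\sin(2\pi/L)}\le-|t'|(PL+2N\cos k).$$

By Eq. (9), these two states are the only ground states of $H_{\rm eff}$.

Equation (6) conserves $W$, but Eq. (1) does not. In the full model we use the proposition only to determine the pressure.

## IV. Observables

### A. Staggered density

**Theorem.** *Fix $0<\rho_0<1/2$ and $0<\eta<1$. Fix a pitch $\Theta\in(\pi/2,\pi)$, with $\Theta\ne3\pi/4$, such that*

$$
\frac{2}{|\cos2\Theta|}>\max\left\{v_*,\;P+\frac4P\right\}\quad\text{at }\rho=\rho_0.\tag{10}
$$

*There are constants $t_0,G>0$ with the following property. If*

$$
0<t<t_0h,\qquad g>Gh,\qquad |q-q_*|\le t^2/h,\tag{11}
$$

*then there are lengths $L_N$, with $N/L_N\to\rho_0$, such that for all large $N$ every ground state of Eq. (1) with $N$ atoms on $L_N$ sites satisfies*

$$
\langle M^2\rangle\ge1-\eta.\tag{12}
$$

Condition (10) holds near $\Theta=3\pi/4$ at every filling. For $\rho_0=1/5$ we have $P\approx0.179$, and it holds for

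$$0<|\Theta-3\pi/4|<0.044,$$

with $q_*\approx-0.35h$ at the center of this window. The constants are uniform on compact subsets of the window, so the ordered region contains an open set of parameters. Any ratio $0\le g_2/g_0<1/2$ is allowed, including that of $^{23}$Na.

The proof has two parts. Appendix B shows that a wall at a specified gap costs an energy of order $|t'|$. As in Ref. [11], we compare a state with its image under a truncated symmetry, here a translation of all atoms on one side of the wall.

Appendix C treats a wall that is spread over the chain and hidden among virtual wall pairs. We locate it by repeatedly halving an interval that contains it. The step at scale $\ell$ costs an energy proportional to $\ell^{-1/4}$, so the total cost converges.

### B. Density and nematic correlators

Equation (12) gives a Bragg peak at wave vector $\pi$:

$$
\liminf_{N\to\infty}\frac1{L_N^2}\sum_{i,j}(-1)^{i-j}\langle\hat n_i\hat n_j\rangle\ge(1-\eta)\rho_0^2.\tag{13}
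$$

The largest value possible at this filling is $\rho_0^2$. For an algebraic CDW the corresponding limit is zero.

The nematic component $N_{zz}=1-S_z^2$ inherits the order. Each atom is alone on its site in the state $|a\rangle$, except with probability $O(t^2/h^2)$ (Appendix B). Moreover, $\langle a|N_{zz}|a\rangle=r/(1+r)$ at $q=q_*$. Replacing $\hat n_j$ by $\hat N_{zz,j}$ therefore multiplies the bound in Eq. (13) by $r^2/(1+r)^2$, up to an error $O(t/h)$.

### C. Bosonic correlators

In the ground states of $H_{\rm eff}$, the occupied sublattice carries a hard-core gas of filling $2\rho_0$. Its Green's function decays as $x^{-1/2}$ [14], so these states are one-dimensional supersolids. We expect algebraic superfluidity to persist in the full model, but the theorem establishes only the charge order.

## V. Discussion

We have shown that SOC can produce nearly saturated long-range charge order in dilute spin-1 bosons with on-site interactions. The order is held in place by the pressure of the gas and requires no commensurability between the density and the lattice or the pitch.

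This phase is distinct from the algebraic CDW of Ref. [5]. It has wave vector $\pi$ rather than $2\pi\rho_0$, and it occurs at $h\gg t$ and $q<0$. We do not claim that the parameters simulated there are ordered.

We have not evaluated $t_0$ and $G$. The theorem also selects the chain lengths, which excludes open chains whose ends favor trapping a mobile wall.

The window (10) is probably conservative. At $\rho_0=1/5$ the proposition needs only $v>4.23$, which holds for $0<|\Theta-3\pi/4|<0.24$. The wider window matters for experiments, because the energy scale $P|t'|$ is small and grows away from $3\pi/4$. With site-resolved imaging, the signature would be long stretches of atoms separated only by even distances.

## Appendix A: Proof of the proposition

Set $|t'|=1$. Give each hop $x\to x'$ a positive weight with $w(x,x')w(x',x)=1$. The inequality $2|\psi\psi'|\le w|\psi|^2+w^{-1}|\psi'|^2$ gives

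$$
\langle\psi|H_{\rm eff}|\psi\rangle\ge\sum_x|\psi(x)|^2\mathcal E(x),\qquad
\mathcal E(x)=v\,\#\{m:d_m=1\}-\sum_{x'}w(x,x').\tag{A1}
$$

Call a maximal run of two or more adjacent atoms a *cluster*, and call all other atoms *free*. Let $n_c$ atoms belong to $\nu$ clusters. There are then $n_c-\nu$ unit gaps and $N'=N-n_c$ free atoms.

**Weights.** A hop changes the gaps behind and ahead of an atom from $(d,d')$ to $(d+2,d'-2)$, where $d'\ge3$. Fix a small $\alpha>0$ and put $\omega=(1-\alpha)/(3-\alpha)<1/3$. Assign

- weight $\omega$ if $d\ge2$ and $d'=3$;
- weight $1/\omega$ if $d=1$ and $d'\ge4$;
- weight 1 if $d=1$ and $d'=3$.

The remaining hops, which we call *regular*, leave the clusters unchanged.

To weight them, place the free atoms at points $z_i$ of an auxiliary ring. A gap $d$ between two free atoms becomes the distance $d$ if it is even and $d-\alpha$ if it is odd. If clusters lie between consecutive free atoms, with outer gaps $d_L$ and $d_R$, the distance is $d_L+d_R-2$. All distances are at least 2.

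Let $W_0$ count the odd gaps between free atoms, and let $L'$ be the circumference, with $L'=0$ if $N'=0$. Then

$$
L-L'\ge\alpha W_0+n_c+\nu,\qquad W\le W_0+n_c+\nu.\tag{A2}
$$

A regular hop $z_i\to z_i\pm2$ receives the weight

$$
y_i^\pm=\prod_{l\ne i}\frac{\sin[\pi(z_i\pm2-z_l)/L']}{\sin[\pi(z_i-z_l)/L']}.
$$

This is a ratio of Girardeau wave functions [15], so reverse hops have reciprocal weights. Every $y_i^\pm$ is nonnegative, whether or not it belongs to a regular hop. Summing the residues of $\prod_l\sin[\pi(z\pm2-z_l)/L']/\sin[\pi(z-z_l)/L']$ over one period gives

$$
Y\equiv\sum_i(y_i^++y_i^-)=\frac{2\sin(2\pi N'/L')}{\sin(2\pi/L')}.\tag{A3}
$$

For $N'=1$ and $N'=0$ this is read as $Y=2$ and $Y=0$.

**Nonregular hops.** Suppose two free atoms have gap 3. Their inward hops have total weight $2\omega$, while the terms $y_i^+$ and $y_{i+1}^-$ of Eq. (A3) are unused.

The points $z_i+2$ and $z_{i+1}-2$ lie between $z_i$ and $z_{i+1}$ and have the same sum. By log-concavity of the sine, every other atom contributes a factor of at least one to $y_i^+y_{i+1}^-$. Hence

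$$
y_i^++y_{i+1}^-\ge2\sqrt{y_i^+y_{i+1}^-}\ge2\,\frac{\sin[\pi(1-\alpha)/L']}{\sin[\pi(3-\alpha)/L']}\ge2\omega .
$$

The unused terms therefore cover these hops.

Every other nonregular hop leaves a cluster end or brings a free atom to one. Each end accounts for at most $\max\{1/\omega,1+\omega\}=1/\omega$. Thus

$$
\mathcal E\ge-Y+v(n_c-\nu)-2\nu/\omega.\tag{A4}
$$

**Final estimate.** For $N'\ge1$,

$$
Y\le\frac{L'}\pi\sin\frac{2\pi N'}{L'}+\frac4{L'}\le PL'+2N'\cos k+\frac{4+2(L-L')}{L}.
$$

The first inequality uses $1/\sin x-1/x\le x/4$ on $(0,\pi/2]$ when $N'\ge2$, and $\sin x/x\ge1-x/\pi$ on $(0,\pi]$ when $N'=1$. The second uses the tangent to the sine at $k$, together with $L'\ge2N'\ge2$. The final bound also holds for $N'=0$.

Put $P_L=P-2/L$. Equations (A2) and (A4) give

$$
\mathcal E+PL+2N\cos k+\frac4L\ge\alpha P_LW+\sum_{\rm clusters}\left[(1-\alpha)P_L(n+1)+2n\cos k+v(n-1)-\frac2\omega\right],
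$$

where $n\ge2$ is the cluster size. The bracket increases with $n$, because $v>2$. At $n=2$ it tends to $v-v_*>0$ as $\alpha\to0$ and $L\to\infty$. Fixing a small $\alpha$ proves Eq. (9) with $\sigma=\alpha P/2$. ∎

## Appendix B: Pinned domain walls in the full model

Set $h=1$, assume $g\ge1$, and write

$$\delta=t^3+t^2/g.$$

The positive constants $C$ and $c$ depend only on $\rho_0$, $\Theta$ and $\eta$. Both $J$ and $|t'|$ are of order $t^2$. By Eq. (11), we may take $\delta/t^2$ as small as needed.

### 1. Local form of the Hamiltonian

Add the end gaps $d_0=x_1$ and $d_N=L+1-x_N$. A basis state is specified by its gaps and the internal states of its occupied sites. We treat all lengths $L$ together.

An operator is *local at $m$* if it conserves $L$ and involves only gaps and internal states within a fixed number of labels of $m$. Such an operator commutes with changes of distant gaps.

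Let $|a\rangle$ denote the lowest on-site state at the actual value of $q$. An occupied site is *excited* unless it holds a single atom in $|a\rangle$. Let $Q_m$ project on states in which atom $m$ is on an excited site. Then $H_0\ge c\sum_mQ_m$.

Let $T_m$ be the contribution of atom $m$ to the second-order Hamiltonian. It vanishes if $Q_m=1$. Otherwise it assigns the energy $-J$ to each empty neighboring site, and it moves the atom through two empty sites with amplitude $-t'$.

**Lemma 1.** *There is a finite-depth product $\mathcal U$ of local unitaries, each within $Ct$ of the identity, such that*

$$
H'=\mathcal UH\mathcal U^\dagger=H_0+\sum_m(T_m+R_m).\tag{B1}
$$

*Each $R_m$ is Hermitian and local at $m$. For all vectors $\chi,\chi'$,*

$$
|\langle\chi|R_m|\chi'\rangle|\le Cu_m(\chi)u_m(\chi'),\qquad
u_m(\chi)^2=\delta\|\chi\|^2+t\!\!\sum_{|m'-m|\le C}\!\!\|Q_{m'}\chi\|^2.\tag{B2}
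$$

*Proof.* Write the hopping as $t\sum_mK_m$, where $K_m$ changes $x_m$ by one. Split $K_m=K_m^0+K_m^1+K_m^2$. The superscript counts how many of the two states, before and after the hop, have an excited site on the bond being crossed. Equations (4) and (11) give $\|K_m^0\|\le Ct^2$.

Divide the exciting part of $K_m^1$ by the on-site energy of that bond, and subtract the adjoint. This defines a local anti-Hermitian operator $B_m$ with $[B_m,H_0]=-K_m^1$ and $\|B_m\|\le C$. Let $\mathcal U$ be the product of the gates $e^{tB_m}$, arranged in finitely many commuting layers.

The operator $H_0$ enters $H'-H_0$ only through these bounded commutators. Hence $H'-H_0$ is a sum of local terms whose Taylor remainders in $t$ are bounded uniformly in $g$, $N$ and $L$. Its first-order part is $t\sum_m(K_m^0+K_m^2)$. Its second-order part is

$$
t^2\sum_{m,m'}\Big([B_m,K_{m'}]+c_{mm'}[B_m,[B_{m'},H_0]]\Big),\qquad c_{mm'}+c_{m'm}=1,
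$$

where $c_{mm'}$ records the order of the gates. Only nearby $m,m'$ contribute.

Between states with no excited site nearby, the double commutator is symmetric in $m,m'$ by the Jacobi identity. There we may set $c_{mm'}=1/2$, which gives ordinary second-order perturbation theory. Processes through a singly occupied site give $T_m+O(t^4)$. Processes through a doubly occupied site are $O(t^2/g)$.

The terms left in $R_m$ are of three kinds:

- terms of order $\delta$;
- terms of order $t^2$ that require a nearby excitation in at least one of the two states;
- terms of order $t$ that require a nearby excitation in both states.

Each kind obeys Eq. (B2), since $t^2\le\sqrt{t\delta}$. ∎

### 2. Choice of the length

Let $E(L)$ be the ground-state energy of $N$ atoms. The standard subadditivity argument, which joins two chains, shows that

$$e(z)=\lim_{N\to\infty}E(\lfloor zN\rfloor)/N$$

exists and is convex for $z>1$. Because $E(L)$ is nonincreasing, the convergence is locally uniform.

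For $z$ near $z_0=1/\rho_0$, we claim that

$$
e(z)=-2J-|t'|\,\frac z\pi\sin\frac{2\pi}z+O(\delta).\tag{B3}
$$

The unexcited hard-core gas on one sublattice gives the upper bound.

For the lower bound, Eq. (B2) implies $\sum_mR_m\ge-C\delta N-Ct\sum_mQ_m$. The operator $\sum_mT_m$ leaves the excited sites fixed. If they hold $n$ atoms, erasing those atoms changes its expectation by at most $Ct^2n$. Apply Eq. (9), with $k=2\pi/z$, to the remaining atoms. Closing the chain into an even ring changes the total energy by $O(t^2)$. All errors proportional to $n$ are outweighed by $H_0\ge cn$, which proves Eq. (B3).

Let $-p$ be a supporting slope of $e$ at $z_0$, and fix a small $\kappa>0$. Convexity and Eq. (B3) give $\big|p/|t'|-P\big|\le\kappa$ once $\delta/t^2$ is small.

Choose $L_N$ to minimize

$$E(L)+pL+\kappa|t'|\,|L-z_0N|\quad\text{over}\quad|L/N-z_0|\le1.$$

After division by $N$, this expression converges uniformly to a function whose unique minimum is at $z_0$. Hence $L_N/N\to z_0$. Comparing $L=L_N$ with its neighbors gives, for large $N$,

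$$
E(L-1)-E(L)\ge(P-2\kappa)|t'|,\qquad E(L+1)-E(L)\ge-(P+2\kappa)|t'|.\tag{B4}
$$

From now on $L=L_N$ and $A=H'-E(L)\ge0$. We call a unit vector *cold* if $\langle A\rangle\le J$.

### 3. Excited sites are rare

**Lemma 2.** *Every cold state $\psi$ satisfies, for all $m$,*

$$
\langle Q_m\rangle\le Ct^2,\qquad u_m(\psi)^2\le C\delta.\tag{B5}
$$

*Proof.* Let $\bar Q$ be the largest $\langle Q_m\rangle$, attained at $m$. Measure the state of the site of atom $m$ in an eigenbasis of its on-site energy, and reset its atoms to $|a\rangle$. If it holds two atoms, separate them by inserting one site.

This operation gives a mixed state on the lengths $L$ and $L+1$. By Eq. (B4), its energy is at least $E(L)-Ct^2$.

The operation lowers $\langle H_0\rangle$ by at least $c\bar Q$ and increases no $\langle Q_{m'}\rangle$. It leaves distant terms of Eq. (B1) unchanged. The nearby terms $T_{m'}+R_{m'}$ have expectations bounded in modulus by $C(t^2+t\bar Q)$, both before and after. Therefore

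$$c\bar Q\le J+Ct^2+Ct\bar Q,$$

which gives Eq. (B5) for small $t$. ∎

### 4. Energy of a wall

**Lemma 3.** *There is a $\sigma_0$, with $c|t'|\le\sigma_0\le J$, such that for every $1\le n<N$ and every vector $\chi$ supported on odd $d_n$,*

$$
\langle\chi|A|\chi\rangle\ge\sigma_0\|\chi\|^2.\tag{B6}
$$

*Proof.* We may assume that $\chi$ is normalized and cold. Write $\chi=\chi_1+\chi_3$, with $d_n=1$ in $\chi_1$ and $d_n\ge3$ in $\chi_3$.

Lowering $d_n$ by one maps $\chi_3$ isometrically to the chain of length $L-1$. It preserves the expectations of $H_0$, of every $T_m$, and of every distant $R_m$. The nearby $R_m$ contribute $O(\delta)$ before and after, by Eqs. (B2) and (B5). Thus

$$\langle\chi_3|H'|\chi_3\rangle\ge E(L-1)\|\chi_3\|^2-C\delta.$$

Raising $d_n$ from 1 to 2 maps $\chi_1$ to the chain of length $L+1$. Atoms $n$ and $n+1$ each gain an empty neighbor. The same argument gives

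$$\langle\chi_1|H'|\chi_1\rangle\ge[E(L+1)+2J]\|\chi_1\|^2-C\delta.$$

Apart from nearby $R_m$, only two hops connect the two components, so

$$|\langle\chi_1|H'|\chi_3\rangle|\le2|t'|\,\|\chi_1\|\|\chi_3\|+C\delta.$$

Using Eq. (B4) and $2J=v|t'|$, we obtain

$$
\frac{\langle\chi|A|\chi\rangle}{|t'|}\ge P\|\chi_3\|^2+(v-P)\|\chi_1\|^2-4\|\chi_1\|\|\chi_3\|-2\kappa-\frac{C\delta}{|t'|}.
$$

The quadratic form is positive definite because $v>P+4/P$. Let $\lambda_0\le P$ be its lowest eigenvalue. Choosing $\kappa=\lambda_0/8$ and then $\delta/t^2$ small proves Eq. (B6) with $\sigma_0=\lambda_0|t'|/2$. ∎

## Appendix C: From pinned walls to long-range order

### 1. Localization formula

Let $\psi_s$ be the component of $\psi$ with parity pattern $s=(s_1,\dots,s_N)$. For a real vector-valued function $f=(f_b(s))$, the IMS formula [13] reads

$$
\sum_b\langle f_b\psi|A|f_b\psi\rangle=\mathrm{Re}\,\big\langle|f|^2\psi\big|A\big|\psi\big\rangle-\frac12\sum_{s,s'}|f(s)-f(s')|^2\langle\psi_s|A|\psi_{s'}\rangle.\tag{C1}
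$$

It follows by expanding $|f(s)-f(s')|^2$.

Only the terms $R_m$ change $s$, and each changes only a bounded number of entries near $m$. Suppose that $f$ depends on $\ell$ consecutive entries. Suppose also that $|f(s)-f(s')|^2\le\lambda$ under such changes within the support of $\psi$.

At most $C\ell$ terms $R_m$ then contribute, and each connects a pattern to boundedly many others. Since $\sum_su_m(\psi_s)^2=u_m(\psi)^2$, Eqs. (B2) and (B5) give, for cold $\psi$,

$$
\big|\text{last term of Eq. (C1)}\big|\le C\delta\,\ell\lambda.\tag{C2}
$$

### 2. Induction over scales

For an interval $I$ of labels, let $M_I=|I|^{-1}\sum_{m\in I}s_m$. Put

$$\mu_\ell=1-\eta/4+\ell^{-1/4}.$$

Consider all unit vectors supported on $\{|M_I|\le\mu_\ell\}$ for some interval $I$ of length $\ell$. Let $\varepsilon_\ell$ be the infimum of $\langle A\rangle$ over these vectors, or $J$ if that is smaller. Only cold vectors matter when bounding $\varepsilon_\ell$ from below.

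**Lemma 4.** *There is an $\ell_0$, depending only on $\eta$, such that $\varepsilon_\ell\ge\sigma_0/2$ for all $\ell_0\le\ell\le N$.*

*Proof.* Take $\ell_0$ large enough that $\mu_{\ell_0}<1$ and $\ell_0^{3/4}\ge80$.

First let $\ell_0\le\ell<2\ell_0$. The condition $|M_I|<1$ forces a wall inside $I$. Let $f_b$ be the indicator that the first such wall is the gap $b$. Lemma 3 and Eqs. (C1) and (C2) give

$$
\varepsilon_\ell\ge\sigma_0-C\ell_0\delta.\tag{C3}
$$

Now let $\ell\ge2\ell_0$. Set $\ell'=\lceil\ell/2\rceil$ and

$$\gamma=\mu_{\ell'}-\mu_\ell\ge\ell^{-1/4}/10.$$

Let $I_b$ run over the subintervals of $I$ of length $\ell'$. Consecutive values of $M_{I_b}$ differ by at most $4/\ell$. The mean of the first and last values has modulus at most $|M_I|+1/\ell$.

If those two values have the same sign, one of them obeys the same bound. Otherwise the sequence passes within $2/\ell$ of zero. In either case, $|M_I|\le\mu_\ell$ implies $|M_{I_b}|\le\mu_\ell+2/\ell$ for some $b$. Since $2/\ell\le\gamma/4$, at least $\gamma\ell/16$ subintervals near that one satisfy $|M_{I_b}|\le\mu_{\ell'}-\gamma/2$.

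On $\{|M_I|\le\mu_\ell\}$, define

$$F_b=\max\{\mu_{\ell'}-|M_{I_b}|,\,0\},\qquad f=F/|F|.$$

We have just shown that $|F|^2\ge\gamma^3\ell/64$. Changing boundedly many $s_m$ changes each $F_b$ by at most $C/\ell$, so $|\Delta F|^2\le C/\ell$. Hence

$$|\Delta f|^2\le\frac{4|\Delta F|^2}{|F|^2}\le\frac{C}{\gamma^3\ell^2}.$$

Each $f_b\psi$ is supported on $\{|M_{I_b}|\le\mu_{\ell'}\}$, and $\sum_b\|f_b\psi\|^2=1$. Equations (C1) and (C2) therefore give

$$
\varepsilon_\ell\ge\varepsilon_{\ell'}-\frac{C\delta}{\gamma^3\ell}\ge\varepsilon_{\ell'}-C\delta\,\ell^{-1/4}.\tag{C4}
$$

Iterate until Eq. (C3) applies. The errors are bounded by a geometric series, so $\varepsilon_\ell\ge\sigma_0-C\ell_0\delta$ uniformly in $\ell$ and $N$. This is at least $\sigma_0/2$ when $\delta/t^2$ is small. ∎

### 3. Proof of the theorem

Let $\psi$ be any ground state of $H'$, so that $A\psi=0$. Apply Eq. (C1) to the scalar function

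$$f=\max\{\mu_N-|M|,\,0\}.$$

The first term on the right vanishes, and Eq. (C2) holds with $\lambda=C/N^2$. Lemma 4 then gives

$$\frac{\sigma_0}{2}\|f\psi\|^2\le\frac{C\delta}{N}.$$

Whenever $|M|\le1-\eta/4$, we have $f\ge N^{-1/4}$. Therefore

$$
\mathrm{Prob}_\psi\big(|M|\le1-\eta/4\big)\le CN^{-1/2}.\tag{C5}
$$

Finally, $s_m$ commutes with every gate of $\mathcal U$ except $e^{tB_m}$. Thus $\|\mathcal UM\mathcal U^\dagger-M\|\le Ct$. Every ground state $\mathcal U^\dagger\psi$ of Eq. (1) consequently satisfies

$$\langle M^2\rangle\ge(1-\eta/4)^2\left(1-CN^{-1/2}\right)-Ct\ge1-\eta$$

for small $t$ and large $N$. ∎
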